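\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{microtype,lmodern,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.7,hscale=0.7]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fW}{\mathfrak W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\ff}{\mathfrak f}
\newcommand{\IX}{{I_\fX}}
\newcommand{\trop}{^\mathrm{t}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\CH}{CH}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
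\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Global tropical balancing as conservation of degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yu's balancing condition for tropical curves in the skeleton of a strictly semi-stable formal scheme.
We cap with discs the annuli that define the weights around a vertex, and we read the sum of the weights as the degrees of line bundles on the resulting projective curve.
The balancing condition says that these degrees are preserved by specialization.
The argument uses no vanishing cycles, no slope formula and no semi-stable model of the curve.
\end{abstract}

\maketitle

\section{Introduction and statement of result}\label{sec:intro}

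A curve in an algebraic torus over a non-archimedean field tropicalizes to a weighted graph in $\R^n$, and the weights leaving any vertex of this graph add up to zero.
T.~Y.~Yu \cite{Yu} found the form that this law takes when $\R^n$ is replaced by a skeleton in the sense of Berkovich \cite{Ber99}.
We begin by recalling his setting.

Fix a complete discretely valued field $k$, with ring of integers $k^\circ$ and residue field $\widetilde k$, and a strictly semi-stable formal scheme $\fX$ over $k^\circ$.
Write $D_i$, $i\in\IX$, for the irreducible components of the special fiber $\fX_s$, and $\tau\colon\fX_\eta\to S_\fX\subset\R^\IX$ for the retraction of the generic fiber onto the skeleton.
A morphism $f\colon C\to\fX_\eta$ from a compact quasi-smooth $k$-analytic curve gives a finite graph $C\trop=(\tau\circ f)(C)$.
Each oriented edge $e$ of $C\trop$ carries a weight $\widetilde w_e\in\Z^\IX$, which is a sum of winding numbers on the annuli lying over $e$ (see Definition \ref{def:weights}).
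For a vertex $v$, orient the adjacent edges away from $v$ and put
\[\sigma_v\coloneqq\sum_{e\ni v}\widetilde w_e\in\Z^\IX.\]

Let $I_v\subset\IX$ index the positive coordinates of $v$.
Let $D_{I_v}=\bigcap_{i\in I_v}D_i$ be the associated stratum of $\fX_s$, and $L_i$ the restriction of $\cO(D_i)$ to it.
When $D_{I_v}$ is proper, intersection numbers define a homomorphism
\[\alpha\colon\CH_1(D_{I_v})\longrightarrow\Z^\IX,\qquad Z\longmapsto(Z\cdot L_i)_{i\in\IX}.\]
These numbers may equally be computed over an algebraic closure of $\widetilde k$.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{Yu}}]\label{thm:main}
Suppose that $D_{I_v}$ is projective, or merely proper, and that $v\notin(\tau\circ f)(\partial C)$.
Then $\sigma_v$ belongs to the image of
\[\alpha_\Q\colon\CH_1(D_{I_v})_\Q\longrightarrow\Q^\IX.\]
More precisely, $\sigma_v=\alpha_\Q(Z)$ for an effective one-dimensional $\Q$-cycle $Z$.
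If the annuli defining the weights exist over $k$ itself, then $Z$ can be taken with integer coefficients.
\end{thm}

The proof in \cite{Yu} goes through vanishing cycles, a deformation theorem for analytic tubes, and Matsusaka's theorem on numerical equivalence.
A second proof by Yu \cite[\S 4]{Yu2}, written for proper $C$, already gives an effective cycle.
It combines vanishing cycles with a semi-stable model of $C$.

The shortest argument previously known to us keeps this model and replaces vanishing cycles by the slope formula \cite{Thuillier}, \cite[Theorem 5.15]{BPR13}.
One constructs a semi-stable model of $C$ mapping to $\fX$, matches its nodes with annuli and its proper components with interior points, identifies the slopes at each node with orders of vanishing, and sums over the components above $v$.
The toric case is proved by the slope formula in \cite[Theorem 5.14]{BPR16}.
The version for line bundles is \cite[Theorem 2.6]{KRZB}, and its logarithmic counterpart is \cite[Proposition 1.15]{GS}.
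Related balancing conditions appear in \cite{Cartwright,GRW,GJR}.

All these proofs analyze what happens above the vertex $v$.
We show that no such analysis is needed.
Take the part of $C$ lying over the open star of $v$, and close each of its annular ends with a disc.
This gives a projective curve $Y$.
The map $f$ need not extend to $Y$, but the pullback of $\cO(D_i)$ does extend, trivially over the discs, to a formal model of $Y$.
On the generic fiber its degree is the $i^\text{th}$ coordinate of $\sigma_v$.
On the special fiber its degree is $Z\cdot L_i$, for a cycle $Z$ independent of $i$.
The two degrees are equal, and this is the theorem.
The special fiber of the model may be non-reduced and arbitrarily singular.

Since $\sigma_v$ is defined by means of annuli, these belong to the statement of the theorem.
Their existence comes from the structure theory of analytic curves, and we have nothing to add on that point.
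Beyond the definitions we use neither that theory nor any result of \cite{Yu}.
Our inputs are three textbook facts: proper analytic curves are projective, morphisms have formal models, and degrees are constant in flat families.

\begin{eg}
If $D_{I_v}$ is a point, our line bundles have degree zero on every component of the special fiber, so $\sigma_v=0$.
This is the classical balancing condition.
\end{eg}

\begin{eg}
Let $\fX$ be a regular proper strictly semi-stable curve with rational nodes, $f$ the identity, and $v$ the vertex given by a component $D_0$.
The formal fiber of a node $D_0\cap D_j$ is an annulus on which $D_j$ and $D_0$ have equations $z$ and $\varpi/z$, where $\varpi$ is a uniformizer.
Its weight has entry $1$ in position $j$ and $-1$ in position $0$.
Hence $\sigma_v=\alpha([D_0])$.
\end{eg}

\bigskip
\paragraph{\textbf{Plan}}
Section \ref{sec:weights} recalls the definition of the weights, and Section \ref{sec:models} states the three standard facts.
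We construct the curve $Y$ in Section \ref{sec:capping} and compare the two degrees in Section \ref{sec:balancing}.

\medskip
\paragraph{\textbf{Acknowledgement}}
Completing a curve by discs is a classical device, due to van der Put \cite{vdP} and used by Coleman \cite{Coleman} in his study of wide open spaces.
Yu uses it in \cite[Lemma 6.3]{Yu} to obtain a relation in \'etale cohomology.
The idea of obtaining the cycle by pushing forward components of a special fiber is in \cite{GS,Yu2}.
Our contribution is to extend the line bundles over the discs, which replaces the local computations by a single comparison of degrees.

\section{Strictly semi-stable formal schemes and tropical weights}\label{sec:weights}

Analytic spaces are those of \cite{Ber93}, and compact spaces are Hausdorff.
All formal schemes are flat and finitely presented over $k^\circ$, and in particular quasi-compact.
For such a formal scheme $\fY$, the reduction map $\pi\colon\fY_\eta\to\fY_s$ is functorial and its image contains every closed point \cite[\S 8.3]{Bosch}.
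An open formal subscheme $\fW$ has generic fiber $\pi^{-1}(\fW_s)$.
So open formal subschemes are disjoint, or cover $\fY$, as soon as their generic fibers are disjoint, or cover $\fY_\eta$.

Strict semi-stability means that $\fX$ is covered by open subschemes which are \'etale over formal schemes of the form
\[\Spf\big(k^\circ\{T_0,\dots,T_d,S_{d+1}^\pm,\dots,S_n^\pm\}/(T_0\cdots T_d-a)\big),\qquad 0<|a|<1.\]
The line bundle $\cO(D_i)$ is that of the Cartier divisor supported on $D_i$ and cut out, near each point of $D_i$, by the corresponding coordinate $T_j$.\footnote{If $a$ is a uniformizer, this divisor is reduced. In general its multiplicity is the order of $a$. The embedding $S_\fX\subset\R^\IX$ of \cite{Yu} presupposes charts in which this order is constant on each connected component of $\fX$. The multiplicity has no effect on the image of $\alpha_\Q$.}
The coordinates of the retraction are
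\begin{equation}\label{eq:tau}
\tau_i(x)=\val t_i(x),\qquad t_i\text{ a local equation of this divisor at }\pi(x).
\end{equation}
Thus $\tau_i(x)\geq0$, with strict inequality exactly when $\pi(x)\in D_i$.
Put $h=\tau\circ f\colon C\to\R^\IX$, with coordinates $h_i$.

\begin{defin}[{\cite[\S 5]{Yu}}]\label{def:weights}
The weights are defined with respect to a subdivision of $C\trop$ into finitely many straight edges with the following property.
For each oriented edge $e$, with interior $e^\circ$, every connected component $A$ of $h^{-1}(e^\circ)$ is an open annulus $\{r_A<|z|<R_A\}$ on which
\begin{equation}\label{eq:weights}
h_i=\val\big(c_{A,i}\,z^{w_A^i}\big),\qquad c_{A,i}\in k^\times,\quad w_A^i\in\Z,\quad i\in\IX.
\end{equation}
The coordinate $z$ is chosen so that increasing $\val z$ corresponds to the orientation of $e$.
The \emph{tropical weight} of $e$ is $\widetilde w_e=\sum_A(w_A^i)_{i\in\IX}$, where $A$ runs over these components.
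\end{defin}

We prove Theorem \ref{thm:main} for any such subdivision.
We also allow the annuli to exist only after a finite extension $k'/k$.
In that case we replace $k$ by $k'$, and $\fX$, $C$ and the divisors $D_i$ by their base changes, until the last paragraph of the paper.
This is harmless, because \eqref{eq:tau} remains valid and we use nothing else about $\fX$.

\section{Formal models of projective curves}\label{sec:models}

\begin{prop}[{\cite[Proposition 3.1.5 and Corollary 3.4.14]{Ber90}, see also \cite{FM}}]\label{prop:projective}
A compact quasi-smooth $k$-analytic curve without boundary is proper, and it is the analytification of a projective curve over $k$.
\end{prop}

The next statement is Raynaud's theorem.
For the passage between rigid spaces and Berkovich spaces, see \cite[\S 1.6]{Ber93} and \cite[Corollary 4.10]{Temkin}.

\begin{prop}[{\cite[\S\S 2, 4]{BL}, \cite[\S 8.4]{Bosch}}]\label{prop:Raynaud}
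Let $\fY$ and $\fZ$ be formal schemes, $W\subset\fY_\eta$ a compact strictly analytic domain, and $g\colon W\to\fZ_\eta$ a morphism.
After an admissible blow-up of $\fY$, the domain $W$ is the generic fiber of an open formal subscheme $\fW$, and $g$ extends to a morphism $\fW\to\fZ$.
\end{prop}

The conclusion persists under further admissible blow-ups, so finitely many pairs $(W,g)$ can be treated together.

Let $Y$ be a curve as in Proposition \ref{prop:projective}.
By a \emph{projective model} of $Y$ we mean the formal completion of a flat projective $k^\circ$-scheme whose generic fiber has analytification $Y$.
One is obtained by taking the closure in a projective space over $k^\circ$.
An admissible blow-up of a projective model is again a projective model, because its ideal contains a power of a uniformizer and is therefore algebraic.

\begin{prop}\label{prop:degree}
For a line bundle $\fM$ on a projective model $\fY$ of $Y$, we have
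\[\deg\fM_\eta=\sum_E m_E\deg(\fM_{|E}),\]
where $E$ runs over the reduced irreducible components of $\fY_s$, and $m_E$ is the multiplicity of $E$.
Degrees are taken over $k$ on the left and over $\widetilde k$ on the right.
\end{prop}
\begin{proof}
The line bundle $\fM$ is algebraic by Grothendieck's existence theorem \cite[\S 5.1]{EGA}.
The formula then follows from \cite[\S 9.1, Propositions 2 and 5]{BLR}.
\end{proof}

By GAGA, the left-hand side is the degree of the divisor of any analytic meromorphic section of $\fM_\eta$ which is non-zero on each component of $Y$.

\section{Capping of annuli}\label{sec:capping}

Fix a vertex $v\notin h(\partial C)$.
From now on $e$ runs over the edges adjacent to $v$, oriented away from $v$, and $A$ runs over the annuli above them.

\begin{lem}\label{lem:onto}
For each annulus $A$ above $e$, the map $h_{|A}$ is the composite of $\val z$ with an affine bijection from an open interval onto $e^\circ$.
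There are finitely many annuli $A$.
\end{lem}
\begin{proof}
By \eqref{eq:weights}, we have $h_{|A}=\lambda\circ\val z$ for an affine map $\lambda$ from the open interval $\val z(A)$ to $e^\circ$.
If $N\subset e^\circ$ is compact, then $A\cap h^{-1}(N)$ is closed in the compact set $h^{-1}(N)$, so its image $\lambda^{-1}(N)$ is compact.
Thus $\lambda$ is a proper affine map between open intervals, hence a bijection.
It follows that the annuli above $e$ partition the compact fiber over the midpoint of $e$ into non-empty open sets, so they are finite in number.
\end{proof}

Let
\[U=h^{-1}(v)\cup\bigcup_A A\]
be the preimage of the open star of $v$.
It is open in $C$.
It has no boundary, since $v\notin h(\partial C)$ and open annuli have no boundary.
Glue to $U$, along each open subset $A$, the open disc $\Delta_A=\{|z|<R_A\}$.
Denote the resulting curve by $Y$, and the center of $\Delta_A$ by $0_A\in Y(k)$.

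\begin{lem}\label{lem:capping}
The curve $Y$ is projective, and $\pi(f(U))\subset D_{I_v}$.
\end{lem}
\begin{proof}
Let $v_e$ be the second endpoint of $e$.
Define a continuous function $\theta\colon U\to[0,1)$, zero on $h^{-1}(v)$, by writing $h=(1-\theta)v+\theta v_e$ above $e^\circ$.
For $i\in I_v$ we get $h_i>0$ on $U$, which gives the second assertion.

By Lemma \ref{lem:onto}, the restriction of $\theta$ to $A$ is a function of $|z|$ which decreases from $1$ to $0$.
So $\theta$ extends continuously to $Y$ by the value $1$ on each $\Delta_A\setminus A$.
Two points with different values of $\theta$ are separated by $\theta$.
Two points with the same value lie together in one of the Hausdorff open sets $U$ and $\coprod\Delta_A$.
Hence $Y$ is Hausdorff.
It is compact, because $\{\theta\leq1/2\}$ is closed in $C$ and $\{\theta\geq1/2\}$ is a finite union of closed discs.
It is quasi-smooth and without boundary, as are $U$ and the discs $\Delta_A$.
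Now apply Proposition \ref{prop:projective}.
\end{proof}

\section{Balancing condition in terms of degrees}\label{sec:balancing}

The following form of the balancing condition needs no assumption on the stratum $D_{I_v}$.

\begin{thm}\label{thm:degrees}
There are finitely many integral projective curves $E$ over $\widetilde k$, with morphisms $g_E\colon E\to D_{I_v}$ and positive integers $m_E$, such that
\[\sigma_v^i=\sum_E m_E\deg g_E^*L_i\qquad\text{for all }i\in\IX.\]
\end{thm}
\begin{proof}
For each $A$, choose radii $\rho_A,\rho'_A\in|k^\times|^\Q$ with $r_A<\rho_A<\rho'_A<R_A$.
They cut $Y$ into caps, bands and a core:
\[P=\coprod_A\{|z|\leq\rho_A\},\qquad B=\coprod_A\{\rho_A\leq|z|\leq\rho'_A\},\qquad K=Y\setminus\coprod_A\{|z|<\rho'_A\}.\]
These are compact strictly analytic domains covering $Y$, with $K\cap P=\emptyset$ and $K\cup B\subset U$.
By Proposition \ref{prop:Raynaud}, they come from open formal subschemes $\fP,\fB,\fK$ of a projective model $\fY$ of $Y$, and we may assume that $f$ extends to
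\[\ff\colon\fK\cup\fB\longrightarrow\fX.\]
Then $\fY=\fK\cup\fB\cup\fP$ and $\fK\cap\fP=\emptyset$.
By Lemma \ref{lem:capping}, the map $\ff$ sends all closed points, and hence all points, into $D_{I_v}$.

\smallskip
\noindent\emph{The line bundles.}
Let $s_i$ be the canonical section of $\ff^*\cO(D_i)$, and let $\mu_i$ be the meromorphic function on $\coprod\Delta_A$ which equals $c_{A,i}z^{w_A^i}$ on $\Delta_A$.
Cover $\fX$ by finitely many open subschemes $\fU$ on which each $D_i$ has an equation $t_i$.
By \eqref{eq:tau} and \eqref{eq:weights}, the function $u=f^*t_i/\mu_i$ has absolute value $1$ on the generic fiber of $\fB\cap\ff^{-1}(\fU)$.
In other words, it is a morphism to the generic fiber of $\Spf k^\circ\{T^\pm\}$.
Applying Proposition \ref{prop:Raynaud} again, we may assume that each of these finitely many functions extends to a unit on $\fB\cap\ff^{-1}(\fU)$.
Then
\[\epsilon_i\coloneqq s_i/\mu_i=u\cdot\ff^*(t_i^{-1})\]
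is a basis of $\ff^*\cO(D_i)$ over $\fB$.
Use it to glue $\ff^*\cO(D_i)$ on $\fK\cup\fB$ to the trivial line bundle with basis $\epsilon_i$ on $\fB\cup\fP$.
We obtain a line bundle $\fM_i$ on $\fY$.

\smallskip
\noindent\emph{The generic fiber.}
The section $s_i$ on $K\cup B$ and the meromorphic section $\mu_i\epsilon_i$ on $B\cup P$ agree on $B$.
As $s_i$ has no zero on the generic fiber, they define a meromorphic section of $\fM_{i,\eta}$ with divisor $\sum_Aw_A^i[0_A]$.
Therefore
\[\deg\fM_{i,\eta}=\sum_Aw_A^i=\sigma_v^i.\]

\smallskip
\noindent\emph{The special fiber.}
Let $E$ be a reduced irreducible component of $\fY_s$.
If $E$ does not meet $\fK$, then it lies in $\fB\cup\fP$, where $\fM_i$ is trivial.
If $E$ meets $\fK$, then by irreducibility it misses the disjoint open set $\fP$, so it lies in $\fK\cup\fB$.
In this case $\ff$ restricts to a morphism $g_E\colon E\to D_{I_v}$, and the restriction of $\fM_i$ to $E$ is $g_E^*L_i$.
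Proposition \ref{prop:degree} now gives
\[\sigma_v^i=\deg\fM_{i,\eta}=\sum_{E\cap\fK\neq\emptyset}m_E\deg g_E^*L_i.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Return to the original field $k$, and let $\nu$ be the residue degree of the extension $k'/k$ made in Section \ref{sec:weights}.
Regard the curves $E$ of Theorem \ref{thm:degrees} as curves over $\widetilde k$ mapping to $D_{I_v}$.
This multiplies all degrees by $\nu$.
By the projection formula, the effective cycle
\[Z=\frac1\nu\sum_Em_E\,(g_E)_*[E]\]
satisfies $Z\cdot L_i=\sigma_v^i$ for every $i\in\IX$.
Its coefficients are integers when $k'=k$.
\end{proof}

\end{document}
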